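\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\ev}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\gen}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{remark}{Remark}

\title{A short proof of ergodicity for competing L\'evy particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finitely many particles on the line or on a half-line which have
rank-dependent drifts and volatilities and jump according to i.i.d.\ L\'evy
processes. Shkolnikov proved that their gaps have a unique invariant
distribution and converge to it in total variation, provided that the drifts
are ordered and dominate the jumps. We give a short proof which treats both
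systems at once and needs no smallness of the jumps. It uses one explicit
Lyapunov function, a Brownian bridge and a telescoping sum. The Lyapunov
function penalizes configurations close to a collision, so that transition
probabilities have to be estimated only where the particles do not interact.
\end{abstract}

\section{Introduction}

Particle systems with rank-dependent coefficients are used to describe the
logarithmic capitalizations of firms in an equity market, and their gaps then
encode the distribution of capital. The long-time behavior of the gaps is well
understood for Brownian particles (see \cite{bfk,ipbkf,pp}). Shkolnikov
\cite{sh} added jumps and a lower barrier to the model, and established the
ergodicity of the gaps in the resulting finite systems. The purpose of this
paper is to prove that result, Theorems 1.2 and 1.3 of \cite{sh}, by an
elementary argument.

For $x\in\rr^N$ let $x_{(1)}\le\cdots\le x_{(N)}$ be the ordered coordinates and
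let $r_i(x)$ be the rank of $x_i$, with ties resolved by index. The particles
solve
\begin{equation}\label{sde}
dX_i(t)=\delta_{r_i(X(t))}\,dt+\sigma_{r_i(X(t))}\,dB_i(t)+dL_i(t)+dR_i(t),
\qquad 1\le i\le N.
\end{equation}
Here $B_1,\ldots,B_N$ are independent standard Brownian motions, and
$L_1,\ldots,L_N$ are i.i.d.\ pure jump L\'evy processes of finite activity,
independent of the Brownian motions. In the \emph{unregulated} system $N\ge2$
and $R_i\equiv0$. In the \emph{regulated} system the particles are kept in
$[b,\infty)$ by
\[
R_i(t)=\sum_{0<s\le t}\bigl(b-X_i(s-)-\Delta L_i(s)\bigr)^++\Lambda_i(t),
\]
where $\Lambda_i$ is continuous, nondecreasing and grows only when $X_i=b$. The
gap processes of the two systems are, respectively,
\[
Z=\bigl(X_{(2)}-X_{(1)},\ldots,X_{(N)}-X_{(1)}\bigr),\qquad
Z^R=\bigl(X_{(1)}-b,\ldots,X_{(N)}-b\bigr).
\]

Our standing hypothesis is the one made for finite systems in \cite{sh}.

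\begin{assumption}
The volatilities $\sigma_1,\ldots,\sigma_N$ are positive, and $L_1(t)$ is
integrable with mean zero. Thus the L\'evy measure $\nu$ of $L_1$ is finite,
$m:=\int|u|\,\nu(du)<\infty$ and $\int u\,\nu(du)=0$.
\end{assumption}

We prove the following two theorems.

\begin{theorem}[Invariant distributions]\label{thm:inv}
\textup{(a)} The process $Z$ has exactly one invariant distribution if
\begin{equation}\label{cond1}
\frac1k\sum_{j=1}^k\delta_j>\frac1N\sum_{j=1}^N\delta_j,\qquad 1\le k\le N-1.
\end{equation}
\textup{(b)} The process $Z^R$ has exactly one invariant distribution if
\begin{equation}\label{cond2}
\delta_k+\cdots+\delta_N<0,\qquad 1\le k\le N.
\end{equation}
\end{theorem}

\begin{theorem}[Convergence]\label{thm:conv}
\textup{(a)} Under \eqref{cond1}, for every initial distribution, the law of
$Z(t)$ tends in total variation to the invariant distribution as $t\to\infty$.

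\textup{(b)} Under \eqref{cond2}, the same holds for $Z^R(t)$.
\end{theorem}

In \cite{sh} these conclusions are obtained under the hypotheses
\[
Nm<\min_{j<N}(\delta_j-\delta_{j+1})\quad\text{in (a)},\qquad
Nm<\min\Bigl(-\delta_1,\ \min_{j<N}(\delta_j-\delta_{j+1})\Bigr)\quad\text{in (b)}.
\]
The first forces $\delta_1>\cdots>\delta_N$, and hence \eqref{cond1}. The second
forces every $\delta_j$ to be negative, and hence \eqref{cond2}. Our statements
therefore contain those of \cite{sh}. Condition \eqref{cond1} is the usual
stability condition for the system without jumps \cite{bfk,ipbkf}. The
tightness result of \cite{sh} for infinitely many particles is a separate
matter and is not considered here.

The proof in \cite{sh} derives the dynamics of the ranked particles from the
theory of reflected Brownian motions. It then uses pathwise comparisons, the
Feller property and the theory of Harris recurrence, with a separate monotone
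construction on the half-line. Sarantsev \cite{sa} later obtained exponential
rates for two particles. The closest work to ours, and the simplest earlier
proof that we know, is that of Barnes and Sarantsev \cite{bs}. They treat the
unregulated system under \eqref{cond1} when the jumps have a finite second
moment, and they also allow the jumps to depend on the rank. Their Lyapunov
function drives the centered system into a ball. This ball meets the collision
hyperplanes, across which the coefficients are discontinuous. To conclude, they
invoke the Feller property, the strict positivity of transition densities for
diffusions with discontinuous coefficients, and the Meyn--Tweedie theory of
$T$-processes and petite sets.

We avoid all of these tools by subtracting from the Lyapunov function a small
term that is sharply curved along the collision hyperplanes and the barrier.
The corrected function shows that the gaps spend most of their time in a compact
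convex set on which no two particles meet and none touches the barrier. Near
that set the gaps move, between jumps, as a Brownian motion with constant
coefficients, and the required lower bound on transition probabilities is
immediate. We have not seen this correction used for these systems.

The remaining ingredients are borrowed. The function $g$ below and the summation
by parts that accompanies it come from \cite{bfk,bs}. The function $\phi$ is the
smoothing of the absolute value familiar from proofs of Tanaka's formula, and
the barrier is handled by the method of images. The last step is a version of
the Foster--Harris criterion \cite{mt}. We prove it directly, adapting the
weighted total variation arguments of Hairer and Mattingly \cite{hm} and of
Ca\~nizo and Mischler \cite{cm}.

Section \ref{sec21} recalls why the processes are well defined and proves two
estimates on their transition kernels. Section \ref{sec22} deduces both theorems
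from these estimates.

\section{Systems of finitely many particles}

\subsection{Existence and properties of the processes}\label{sec21}

The theorems presuppose that the gaps form a well-defined Markov process. We
briefly recall this standard background. By \cite{bp}, the martingale problem in
$\rr^N$ is well posed when the drift is bounded and measurable and the diffusion
matrix is nonsingular and constant on each of finitely many polyhedra
partitioning $\rr^N$. This covers the unregulated system without jumps. It also
covers the regulated one, because there $X-b$ is the coordinatewise absolute
value of such a diffusion: one direction is Tanaka's formula, and the other is
obtained by giving independent fair signs to the excursions from the barrier
\cite{pr,ik}. The jumps are then inserted one at a time. By the occupation times
formula, ties occur on a Lebesgue null set of times. Hence the dynamics commute
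with permutations of the particles and, on the line, with common translations,
and the gap process is Markov.

From now on we treat the two systems together. We take $b=0$, assume
\eqref{cond1} or \eqref{cond2} as appropriate, and write $Z$ for either gap
process. The differences between the two cases are collected in the following
table, in which $e_1,\ldots,e_N$ is the standard basis and the positive part is
taken coordinatewise.
\[
\begin{array}{l|c|c}
 & \text{unregulated} & \text{regulated}\\ \hline
\text{configurations } x & \rr^N & \rr_+^N\\
\text{number of gaps } d & N-1 & N\\
\text{the vector } \bar x & \bigl(x_i-\frac1N\sum_jx_j\bigr)_{i\le N} & x\\
\text{state } J_i(x,u) \text{ after a jump} & x+ue_i & (x+ue_i)^+\\
\text{the set } \mathcal N & \{e_i-e_j: i<j\} & \{e_i\pm e_j: i<j\}\cup\{e_1,\ldots,e_N\}
\end{array}
\]
The state space of $Z$ is $W=\{z\in\rr^d:0\le z_1\le\cdots\le z_d\}$, and we put
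$z_0=0$. We write $z(x)$ for the gap vector of $x$ and $P_t$ for the transition
kernels of $Z$.

Call $f\in C^2(\rr^N)$ \emph{admissible} if its first and second derivatives are
bounded and, in the regulated case, it is even in each coordinate. For such $f$
and $X(0)=x$, It\^o's formula gives
\begin{equation}\label{ito}
\ev f(X(1))-f(x)=\ev\int_0^1\gen f(X(s))\,ds,
\end{equation}
where
\[
\gen f(x)=\sum_{i=1}^N\Bigl(\delta_{r_i(x)}\partial_if(x)
+\tfrac12\sigma_{r_i(x)}^2\partial_i^2f(x)
+\int\bigl[f(J_i(x,u))-f(x)\bigr]\,\nu(du)\Bigr).
\]
Indeed, the terms $\partial_if(X)\,d\Lambda_i$ vanish because $\partial_if=0$ on
$\{x_i=0\}$ by evenness. The Brownian integrals and the compensated jump sums
are martingales because $\nabla f$ is bounded, $|J_i(x,u)-x|\le|u|$ and
$m<\infty$.

For $0<h<a$ let
\[
K=\{z\in W:\ h\le z_k-z_{k-1}\le 2a\ \text{ for }1\le k\le d\}.
\]
This is a compact convex set of positive volume in the interior of $W$.

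\begin{lemma}\label{lem:drift}
There are $0<h<a$ and a continuous function $V:W\to[0,\infty)$ such that
\begin{equation}\label{drift}
P_1V(z)+\int_0^1P_s(z,K^c)\,ds\le V(z)+\tfrac14,\qquad z\in W.
\end{equation}
\end{lemma}

\begin{proof}
(1) \emph{The drift points inward.} Let
$t_k=\bar\delta_k+\cdots+\bar\delta_N$, where $\bar\delta$ is formed from
$\delta=(\delta_1,\ldots,\delta_N)$ as in the table. Our hypothesis says that
$t_k\le-\gamma$ for some $\gamma>0$ and all $k$, except that $t_1=0$ in the
unregulated case. With $x_{(0)}=0$, summation by parts yields
\begin{equation}\label{inward}
\sum_{i=1}^N\delta_{r_i(x)}\bar x_i=\sum_{k=1}^N\bar\delta_kx_{(k)}
=\sum_{k=1}^Nt_k\bigl(x_{(k)}-x_{(k-1)}\bigr)\le-\gamma z_d(x)\le-c|\bar x|,
\end{equation}
where $c=\gamma/\sqrt N$. The last inequality holds because
$|\bar x_i|\le z_d(x)$ for every $i$.

(2) \emph{Large gaps.} The function $g(x)=(a^2+|\bar x|^2)^{1/2}$ is admissible,
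with $\partial_ig=\bar x_i/g\in[-1,1]$ and $\partial_i^2g\le1/a$. Moreover,
$g(J_i(x,u))\le g(x+ue_i)$, so that
\[
g(J_i(x,u))-g(x)\le u\,\partial_ig(x)+\min\Bigl(2|u|,\frac{u^2}{2a}\Bigr).
\]
The first term on the right has $\nu$-integral zero. Together with
\eqref{inward}, this gives
\[
\gen g(x)\le-c\,\frac{|\bar x|}{g(x)}+\kappa(a),\qquad
\kappa(a)=\frac1{2a}\sum_{j=1}^N\sigma_j^2
+N\int\min\Bigl(2|u|,\frac{u^2}{2a}\Bigr)\nu(du).
\]
By dominated convergence we can fix $a$ so large that $\kappa(a)\le c/16$. Since
$|\bar x|/g(x)\ge1/2$ when $|\bar x|>a$, we obtain
\begin{equation}\label{far}
\frac2c\,\gen g(x)\le\frac18-1_{\{|\bar x|>a\}}.
\end{equation}

(3) \emph{Small gaps.} For $0<h<a$ put $\sigma_*=\min_j\sigma_j$ and
\[
\phi(v)=(h^2+v^2)^{1/2},\qquad
\psi(x)=\frac{6h}{\sigma_*^2}\sum_{w\in\mathcal N}\phi(w\cdot x).
\]
The function $\psi$ is admissible, since in the regulated case changing the sign
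of a coordinate only permutes the numbers $|w\cdot x|$. Below, $C$ denotes
constants that do not depend on $h$ or $x$. From $|\phi'|\le1$ we get
$|\nabla\psi|\le Ch$, so the drift and jump terms of $\gen\psi$ add up to at
least $-Ch$. Next, $\phi''(v)=h^2(h^2+v^2)^{-3/2}$ is positive, and it exceeds
$1/(3h)$ when $|v|\le h$. As $\sum_i\sigma_{r_i(x)}^2w_i^2\ge\sigma_*^2$ for
$w\in\mathcal N$, it follows that
\begin{equation}\label{near}
\gen\psi(x)\ge3h\sum_{w\in\mathcal N}\phi''(w\cdot x)-Ch
\ge1_{\{|w\cdot x|<h\text{ for some }w\in\mathcal N\}}-Ch.
\end{equation}
Also, $\psi\le Chg$, because $|w\cdot x|=|w\cdot\bar x|\le\sqrt2\,|\bar x|$ and
$h<a$.

(4) Fix $h$ so small that the term $Ch$ in \eqref{near} is at most $1/8$ and
\[
f=\frac2c\,g-\psi\ge0.
\]
If $z(x)\notin K$, then some spacing $z_k(x)-z_{k-1}(x)$ is larger than $2a$ or
smaller than $h$. In the first case $|\bar x|>a$, and in the second
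$|w\cdot x|<h$ for some $w\in\mathcal N$. Thus \eqref{far} and \eqref{near} give
\[
\gen f(x)\le\tfrac14-1_{K^c}(z(x)).
\]
The function $f$ is invariant under permutations of the coordinates and, in the
unregulated case, under common translations. Hence $f(x)=V(z(x))$ for a
continuous $V\ge0$, and \eqref{drift} follows from \eqref{ito}.
\end{proof}

\begin{lemma}\label{lem:minor}
There are $\varepsilon>0$ and a probability measure $\rho$ on $W$ such that
$P_1(z,\cdot)\ge\varepsilon\rho$ for all $z\in K$.
\end{lemma}

\begin{proof}
Start from an increasing configuration with gap vector $z\in K$. Until $L$ jumps
or $Z$ reaches $\partial W$, particle $i$ keeps rank $i$ and is not regulated.
Up to that time $Z(t)=z+G(t)$, where
\[
G_k(t)=(\delta_{k+1}-\delta_1)t+\sigma_{k+1}B_{k+1}(t)-\sigma_1B_1(t)
\qquad\text{or}\qquad G_k(t)=\delta_kt+\sigma_kB_k(t)
\]
in the unregulated and the regulated case, respectively. In both cases $G(1)$
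has a continuous, strictly positive Gaussian density $q$ on $\rr^d$, and it is
independent of the Brownian bridge $\beta(t)=G(t)-tG(1)$, $0\le t\le1$. The event
\[
F=\Bigl\{L\text{ has no jump in }[0,1],\quad
\sup_{t\le1}|\beta(t)|<\operatorname{dist}(K,\partial W)\Bigr\}
\]
is therefore independent of $G(1)$. Its probability $p$ is positive and does not
depend on $z$.

Suppose that $F$ occurs and $z+G(1)\in K$. By convexity $z+tG(1)\in K$ for all
$t\in[0,1]$, so the path $z+G(t)=z+tG(1)+\beta(t)$ stays in the interior of $W$.
Hence $Z(1)=z+G(1)$. For every Borel set $A\subset W$ we conclude that
\[
P_1(z,A)\ge p\,\pp\bigl(z+G(1)\in A\cap K\bigr)
\ge p\,\Bigl(\min_{K-K}q\Bigr)\operatorname{Leb}(A\cap K).
\]
We can thus take $\rho$ to be the uniform distribution on $K$.
\end{proof}

\subsection{Invariant distributions and convergence}\label{sec22}

For a finite signed measure $\eta=\eta^+-\eta^-$ on $W$ we write
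$|\eta|=\eta^++\eta^-$ and $\|\eta\|=|\eta|(W)$, and we denote the integral of
$V$ against $|\eta|$ by $|\eta|(V)$. Recall that $|\eta P_t|\le|\eta|P_t$. In
particular, $\|\eta P_t\|$ is nonincreasing in $t$.

\begin{proof}[Proof of Theorems \ref{thm:inv} and \ref{thm:conv}]
(1) We first show that if $\eta(W)=0$ and $|\eta|(V)<\infty$, then
\begin{equation}\label{sum}
\sum_{n=0}^\infty\|\eta P_n\|\le4|\eta|(V)+\frac4\varepsilon\|\eta\|.
\end{equation}
Let $s\in[0,1]$. The measures $\eta^+P_s$ and $\eta^-P_s$ both have mass
$\|\eta\|/2$, so each of them gives $K$ mass at least
$\theta_s=\|\eta\|/2-|\eta|P_s(K^c)$. By Lemma \ref{lem:minor}, both
$\eta^+P_{s+1}$ and $\eta^-P_{s+1}$ dominate $\varepsilon\theta_s\rho$, trivially
so if $\theta_s\le0$. This common part cancels in their difference, whence
\[
\|\eta P_2\|\le\|\eta P_{s+1}\|\le\|\eta\|-2\varepsilon\theta_s.
\]
On the other hand, integrating \eqref{drift} against $|\eta|$ shows that
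$|\eta P_1|(V)<\infty$ and
\[
\int_0^1\theta_s\,ds\ge\tfrac14\|\eta\|-|\eta|(V)+|\eta P_1|(V).
\]
The last two displays combine to give
\[
\|\eta\|\le4\bigl(|\eta|(V)-|\eta P_1|(V)\bigr)
+\frac2\varepsilon\bigl(\|\eta\|-\|\eta P_2\|\bigr).
\]
Apply this to $\eta P_n$ for $n=0,1,2,\ldots$ and add. The right-hand sides
telescope, and \eqref{sum} follows.

(2) Take $\eta=P_0(z,\cdot)-P_1(z,\cdot)$, which satisfies $|\eta|(V)<\infty$ by
\eqref{drift}. Then \eqref{sum} shows that $(P_n(z,\cdot))_{n\ge0}$ is a Cauchy
sequence in total variation, so it converges to a probability measure $\pi$.
Taking $\eta=P_0(z,\cdot)-P_0(z',\cdot)$ shows that $\pi$ does not depend on $z$.
By dominated convergence, $\|\mu P_n-\pi\|\to0$ for every probability measure
$\mu$ on $W$.

For any $t\ge0$ we now have
$\pi P_t=\lim_n\mu P_nP_t=\lim_n(\mu P_t)P_n=\pi$, so $\pi$ is invariant.
Consequently,
\[
\|\mu P_t-\pi\|=\|(\mu-\pi)P_t\|\le\|\mu P_{\lfloor t\rfloor}-\pi\|
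\longrightarrow0\qquad\text{as }t\to\infty.
\]
If $\mu$ is itself invariant, this forces $\mu=\pi$. Both theorems are proved.
\end{proof}

\begin{remark}
The terms in \eqref{sum} are nonincreasing and $V$ grows at most linearly. The
proof therefore also yields a constant $C$ such that
$\|P_t(z,\cdot)-P_t(z',\cdot)\|\le C(1+|z|+|z'|)/t$ for all $z,z'\in W$ and $t>0$.
\end{remark}

\end{document}
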